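# High-quality paths in 3D and semialgebraic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study paths that minimize the integral of a varying weight. In every fixed dimension we give a fully polynomial-time approximation scheme (FPTAS) when the domain is a compact semialgebraic set and the weight is a sum of semialgebraic functions, bounded away from 0 and ∞. The weight may change continuously and may jump across curved surfaces. This yields an FPTAS for *high-quality* paths (the weight is the inverse clearance) amid polyhedral obstacles in $\mathbb R^3$, answering a question of Agarwal, Fox and Salzman. For polyhedral regions with direction-dependent costs, we approximate the optimum in time polynomial also in the anisotropy $\kappa$, although good paths may need exponentially many links. Polynomial dependence on $\log\kappa$ is impossible unless P = NP.

| Problem | Earlier approximation schemes | This paper (any fixed dimension) |
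|---|---|---|
| High-quality paths | In the plane [1] | FPTAS (Thm. 11) |
| Semialgebraic weights | Particular weights, e.g., [1, 4, 13] | FPTAS (Thm. 10) |
| Anisotropic regions | In the plane [7, 16] | Polynomial in input size, $\kappa$, $1/\varepsilon$ (Thm. 13); hard in 3D for exponential $\kappa$ (Thm. 1) |

*Table 1. Approximating minimum-cost paths.*

## 1 Introduction and Related work

Many routing tasks ask for a path minimizing the integral of a local cost. In $\mathbb R^3$ this is NP-hard already for Euclidean length amid polyhedral obstacles [5], but that case has an FPTAS [15]. General costs are usually handled on a mesh [17]. A mesh that resolves a long thin passage, however, can have exponentially many nodes in the bit length of the input.

Wein, van den Berg and Halperin [18] proposed to balance length against safety by integrating the inverse of the distance to the obstacles. Agarwal, Fox and Salzman [1] gave an FPTAS for these *high-quality paths* in the plane and asked for an extension to polyhedral obstacles in $\mathbb R^3$. We answer the question through a theorem on general semialgebraic weights.

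Piecewise-constant weights on a polyhedral subdivision give the *weighted region problem* (WRP), approximated in the plane by Mitchell and Papadimitriou [13]. In 3D, the running time of Aleksandrov et al. [2] depends on the aspect ratios of the tetrahedra. The algorithm of Cheng et al. [6] is polynomial when skinny tetrahedra form very small clusters. For direction-dependent costs there are planar approximation algorithms [7, 16], while exact planning amid flows in 3D is PSPACE-hard [16]. Our setting admits curved boundaries and continuously changing weights, with no restriction on aspect ratios.

Our starting point is the scheme of Buchin, Polishchuk, Sedov and Voronov [4] for minimizing the integral of visible area in a polygon. They split the weight into simple terms and overlay the level sets of the terms, taken at values in geometric progression. The result is polynomially many "pixels" of nearly constant weight, which they pass to a planar WRP algorithm. We apply their idea twice. The first application is to the weight, as in [4]. The second takes place in the space of *pairs* of points and produces pixels on which the *optimal path cost* is nearly constant. A dynamic program then replaces the WRP algorithm.

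The second application relies on the finiteness principle of Fefferman and Shvartsman [9]. Its outcome is a quantitative relative of Mostowski's Lipschitz triviality theorem [14]. Following a semialgebraic curve of worst cases, as we do in Lemma 6, is a device used for gradient trajectories by D'Acunto and Kurdyka [8]. Lemma 2 is an effective form of decompositions due to Kurdyka [11] and Kurdyka and Orro [12].

**Contributions and Roadmap.** Section 2 shows that unbounded anisotropy rules out approximation. Section 3 gives the FPTAS for semialgebraic weights: we pass from paths to finite point sequences (3.1), construct the pixels (3.2), and run the dynamic program (3.3). Section 4 treats high-quality paths and anisotropic regions. Table 1 lists the results.

**Notation and Problems formulation.** The dimension $d\ge2$ is fixed, and constants and degrees of polynomial bounds may depend on it. Let $|\cdot|$ be the Euclidean norm, $Q=[0,1]^d$, and $s\ne t$ rational points. We assume that $1/\varepsilon$ is a sufficiently large integer. A *gauge* is a convex, positively homogeneous function that is positive away from 0.

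- **Semialgebraic Weighted Path.** We are given a compact semialgebraic set $\Omega\subseteq Q$ and nonnegative semialgebraic functions $f_1,\dots,f_k$ on it. Their sum $w$ is lower semicontinuous and satisfies $1\le w\le W$, with $W$ given in binary. Minimize $\int_\pi w$ over rectifiable $s$-$t$ paths $\pi$ in $\Omega$.
- **High-Quality Path.** We are given obstacles that are rational convex polytopes, possibly overlapping. Let $\operatorname{clr}(x)$ be the distance from $x$ to their union. Minimize $\int_\pi 1/\operatorname{clr}$ over rectifiable $s$-$t$ paths avoiding them.
- **Anisotropic Path.** We are given rational convex polytopes $R_i\subseteq Q$, rationals $w_i\ge1$, and semialgebraic gauges with $w_i|v|\le g_i(v)\le\kappa w_i|v|$. A segment from $p$ to $q$ in $R_i$ costs $g_i(q-p)$. Minimize the total cost of a polygonal $s$-$t$ path.

OPT denotes the infimum. Our algorithms also detect when no path exists.

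Semialgebraic sets are given by quantifier-free formulas with densely written integer polynomials, and functions by their graphs. We use the following standard facts [3, Chs. 5 and 11]. For a fixed number of variables, quantifier elimination, cylindrical algebraic decomposition (CAD) and finding sample points take polynomial time. The number of cells, and the number and degrees of the output polynomials, are polynomial in the number and degrees of the input polynomials, whatever their real coefficients. The cells are analytic manifolds delimited by graphs of analytic functions. We nest these operations only to constant depth.

## 2 Unbounded anisotropy

Our running times depend logarithmically on the ratio between weights of different points. For the ratio between costs of different directions this cannot be achieved.

**Theorem 1.** *If $\kappa$ is given in binary, Anisotropic Path in $\mathbb R^3$ is NP-hard to approximate within any constant factor.*

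*Proof.* We reduce from Subset Sum with positive integers $a_1,\dots,a_n$ and target $b\le A=\sum a_i$. As in the Christmas tree of [4], the path chooses left or right in each of a stack of gadgets. Gadget $i$ is the rhombus with vertices $(0,2i-2)$, $(\pm1,2i-1)$, $(0,2i)$ in the $yz$-plane. Each edge $e$ gives the region $[0,A]\times e$ with gauge
$$g_e(v)=|v_y|+\max(v_z,-Mv_z)+M|v_x-a_ev_z|.$$
Here $a_e=a_i/2$ on the right edges of gadget $i$ and $a_e=0$ on the left edges. Let $s=(0,0,0)$ and $t=(b,0,2n)$.

A subset summing to $b$ gives a path of cost $4n$: go right exactly in its gadgets, keeping $v_x=a_ev_z$.

Conversely, consider a path of cost less than $M$. Its net gains of height on the edges form an integral unit flow from bottom to top. Its total descent is less than 1, so the flow is nonnegative and uses one side of each rhombus. If $S$ is the set of right turns, the last terms of the gauges give $|b-\sum_{i\in S}a_i|<1$. Hence $S$ is a solution. It remains to take $M/n$ large and rescale. ∎

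## 3 An FPTAS for semialgebraic weights

### 3.1 Reduction to chains

Following [4], round each term $f_i$ up to the progression $(\varepsilon/k)(1+\varepsilon)^j$, $j\ge0$. The rounded sum lies between $w$ and $(1+\varepsilon)w+\varepsilon\le(1+2\varepsilon)w$. Each term has $O(\varepsilon^{-1}\log(kW/\varepsilon))$ levels, so a CAD splits $\Omega$ into polynomially many cells on which the rounded sum is constant.

Call the closure of a cell a *region*, and give it the rounded weight of the cell. Let $\hat w(x)$ be the least weight of a region containing $x$. By lower semicontinuity,
$$w\le\hat w\le(1+2\varepsilon)w.$$

A set is *$\eta$-straight* if any two of its points $p,q$ are joined within it by a path $\pi$, defined on $[0,1]$, for which $\pi(\tau)-\tau(q-p)$ is $\eta|q-p|$-Lipschitz. Such a path has length at most $(1+\eta)|q-p|$. Appendix A proves:

**Lemma 2.** *In time polynomial in the input size and $1/\eta$, a compact semialgebraic set can be written as a union of compact $\eta$-straight semialgebraic sets. The connecting paths are semialgebraic and computable in polynomial time.*

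Replace each region by its $\varepsilon$-straight pieces, which inherit its weight. This leaves $\hat w$ unchanged. Denote the new regions by $R_1,\dots,R_n$ and their weights by $w_i$, and put $g_i(v)=w_i|v|$.

A *chain* is a sequence $p_0,\dots,p_m$ in which every *link* $p_{j-1}p_j$ is labelled by a region $R_i$ containing both of its ends. The link *costs* $g_i(p_j-p_{j-1})$. The segment between the ends need not lie in $R_i$.

**Lemma 3.** *Every path $\pi$ in $\Omega$ yields a chain with the same ends, fewer than $2^n$ links, and cost at most $\int_\pi\hat w$. Every chain of cost $C$ yields a path with $\int w\le(1+\varepsilon)C$.*

*Proof.* The second claim follows from straightness. For the first, use induction on the number of regions. Let $R$ be a region of least weight. If $\pi$ misses $R$, discard $R$. Otherwise replace the part between the first and last visits to $R$ by one link, which costs no more. Each remaining part of positive length meets $R$ only at an end, and lies in the union of the other regions because that union is closed. Induction gives at most $2(2^{n-1}-1)+1$ links. ∎

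### 3.2 Pixels for pairs of points

Here $R_1,\dots,R_n\subseteq Q$ are arbitrary compact semialgebraic sets, and $\delta,\sigma\in(0,1)$ are rational parameters. We want to move the ends of a chain while keeping each point in its regions and each link vector almost unchanged. The following theorem lets us look at only $2^d$ points at a time.

**Theorem 4** (Fefferman and Shvartsman [9, Thm. 1.1]). *Let $F$ assign a nonempty compact convex subset of $\mathbb R^d$ to each point of a metric space. Suppose that on every set of at most $2^d$ points there is a $\lambda$-Lipschitz map $f$ with $f(x)\in F(x)$. Then there is a $\gamma\lambda$-Lipschitz such map on the whole space, where $\gamma$ depends only on $d$.*

Take a CAD of $Q$ compatible with the regions, and call its cells *strata*. Let $\operatorname{Tan}(z)$ be the tangent space at $z$ of the stratum containing $z$. Put $D=2^d$.

A *motion* consists of a position $X=(x,y)\in Q^2$ and a velocity $V=(u,v)\in\mathbb R^{2d}$. It is *$\lambda$-tame* if for all $z_1,\dots,z_D\in Q$ there are vectors $v_i\in\operatorname{Tan}(z_i)$ such that
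$$|v_i-v_j|\le\lambda(|z_i-z_j|+\sigma)\qquad(0\le i,j\le D+1),\tag{1}$$
where $(z_0,v_0)=(x,u)$ and $(z_{D+1},v_{D+1})=(y,v)$. A tuple $z_1,\dots,z_D$ with no such vectors is a *witness*. Tangent vectors are limits of rescaled secants, so tangency and tameness are first-order conditions in a constant number of variables. They therefore have descriptions of polynomial size.

Fix any points $p_0,\dots,p_m\in Q$ with $m\ge1$. Let $C_j$ be the intersection of $Q$ and all regions containing $p_j$. Define
$$H(x,y)=\min_q\ \max_{i\ne j}\frac{|(q_i-q_j)-(p_i-p_j)|}{|p_i-p_j|+\sigma},\qquad \Phi=\ln(1+H),$$
where $q_0=x$, $q_m=y$, and $q_j\in C_j$ for $0<j<m$. The minimum exists by compactness, and $\Phi(p_0,p_m)=0$.

**Lemma 5.** *If $c$ is a $C^1$ curve in $Q^2$ and all motions $(c(\tau),c'(\tau))$ are $\lambda$-tame, then $\Phi\circ c$ is $\gamma\lambda$-Lipschitz.*

*Proof.* The function $H$ is a minimum of uniformly Lipschitz functions, hence Lipschitz. So it suffices to bound the derivative of $\Phi\circ c$ at a parameter $\tau$ where it exists. Let $q$ attain $H=H(c(\tau))$, and write $c'(\tau)=(u,v)$.

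Give distinct indices $i,j\in\{0,\dots,m\}$ the distance $|q_i-q_j|+\sigma$. Put $F(0)=\{u\}$ and $F(m)=\{v\}$. For other $j$, let $F(j)$ consist of the vectors in $\operatorname{Tan}(q_j)$ of length at most $|u|+\lambda(\sqrt d+1)$. Tameness gives the hypothesis of Theorem 4, since (1) with $i=0$ implies the length bound. We obtain $v_j\in F(j)$ with
$$|v_i-v_j|\le\gamma\lambda(|q_i-q_j|+\sigma)\le\gamma\lambda(1+H)(|p_i-p_j|+\sigma).$$

Move each interior $q_j$ along a $C^1$ curve in its stratum with velocity $v_j$. It stays in $C_j$, which is a union of strata. Hence, for $h$ of either sign,
$$H(c(\tau+h))\le H+|h|\gamma\lambda(1+H)+o(h).$$
Thus $|(\Phi\circ c)'(\tau)|\le\gamma\lambda$. ∎

Next we show that a semialgebraic curve cannot avoid tameness for long. Its witnesses move with it, and their own velocities are candidates for (1).

**Lemma 6.** *Let $c:I\to Q^2$ be a semialgebraic $C^1$ curve, none of whose motions is $\lambda$-tame. Then the interval $I$ has length at most $K/\lambda$. Here $K$ is $\ln(1+1/\sigma)$ times a polynomial in the number and degrees of the polynomials defining $c$ and the strata.*

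*Proof.* Consider the set of tuples $(\tau,z_1,\dots,z_D)$ in which the $z_i$ form a witness at $\tau$. Take a CAD of this set, with $\tau$ as first coordinate, compatible with the strata of each $z_i$. Over each open interval of the decomposition of $I$, choose a cell of the set. Taking midpoints coordinate by coordinate gives an analytic semialgebraic curve of witnesses, along which each $z_i(\tau)$ stays in one stratum. Put $(z_0,z_{D+1})=c$.

Let $\varphi$ range over the $O(1)$ coordinates of the differences $z_i-z_j$. Subdivide further so that each $\varphi$ is monotone and of constant sign on each interval. The number of intervals is polynomial, independently of $\lambda$, $\sigma$ and the other coefficients.

The vectors $z_1'(\tau),\dots,z_D'(\tau)$ are tangent to the strata. As the $z_i$ form a witness, (1) fails for $v_i=z_i'(\tau)$. Hence at every $\tau$ inside an interval,
$$\sum_\varphi\frac{|\varphi'|}{|\varphi|+\sigma}\ge\frac{\lambda}{\sqrt d}.$$
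Since $|\varphi|\le1$, each summand has integral at most $\ln(1+1/\sigma)$ over each interval. Integrating over $I$ proves the lemma. ∎

We now build the pixels. Given a semialgebraic set $A\subseteq Q^2$ of dimension $j\ge1$, we construct a semialgebraic *rounding map* $A\to A$ whose image has smaller dimension.

Take a CAD of $A$. A $j$-dimensional cell is a graph over its $j$ free coordinates. Fixing all but the last of them splits the cell into analytic arcs. Let $V(X)$ be the forward tangent to the arc through $X$, normalized to have $\ell_1$-norm 1. The *level* of $X$ is the least $\lambda\in\{1,2,4,\dots\}$ for which $(X,V(X))$ is $\lambda$-tame. Choosing $v_1=\dots=v_D=0$ satisfies (1) once $\lambda\ge1/\sigma$, so there are only $O(1+\log(1/\sigma))$ levels.

Overlay the level sets: refine the CAD so that the level and the signs of all coordinates of $V$ are constant on each $j$-dimensional cell. The arcs of the new cells are subarcs of the old ones and are monotone in every coordinate. Parametrize each by $\ell_1$-distance from its initial endpoint. This parametrization is semialgebraic and has velocity $V$.

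Choose one polynomially bounded $K\ge d$ that is valid in Lemma 6 for all these arcs. An arc of level $\lambda$ has $\ell_1$-length at most $2K/\lambda$. For $\lambda=1$ this follows from monotonicity, and for $\lambda>1$ from Lemma 6 applied to $\lambda/2$.

Cut each arc into $J=\lceil16d\gamma K/\delta\rceil$ parts of equal $\ell_1$-length, and round each point to the midpoint of its part, breaking ties forward. Points in cells of dimension less than $j$ stay fixed. The map has a description of polynomial size. Its image has dimension less than $j$, because each arc contributes $J$ points. By Lemma 5, rounding changes $\Phi$ by at most
$$\gamma\lambda\cdot\frac{2K}{\lambda J}\le\frac{\delta}{8d}.\tag{2}$$
The map does not depend on the points $p_0,\dots,p_m$, or on their number.

**Proposition 7.** *In time polynomial in the input size, $1/\delta$ and the bit length of $\sigma$, one can partition $Q^2$ into semialgebraic pixels with the following property. For any $p_0,\dots,p_m\in Q$ with $m\ge1$ and any $(x,y)$ in the pixel of $(p_0,p_m)$, there are $q_0=x,q_1,\dots,q_m=y$ such that $q_j$ lies in every region containing $p_j$, and*
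$$|(q_i-q_j)-(p_i-p_j)|\le\delta(|p_i-p_j|+\sigma)\quad\text{for all }i,j.$$

*Proof.* Start with $A=Q^2$ and repeatedly round the current image. After at most $2d$ rounds the image is finite. It has polynomially many points, since its description has polynomial size. The pixels are the fibers of the composed map, intersected with products of two strata. The intersection ensures that $x$ and $y$ lie in the required regions. By (2), $\Phi$ varies by at most $\delta/2\le\ln(1+\delta)$ on a pixel. Since $\Phi(p_0,p_m)=0$, we get $H(x,y)\le\delta$. ∎

### 3.3 A dynamic program on the pixels

We allow semialgebraic gauges with $w_i|v|\le g_i(v)\le\kappa w_i|v|$; in Section 3.1, $\kappa=1$. By subadditivity, $g_i$ is $\kappa w_i$-Lipschitz. The *price* of a link in $R_i$ is its cost plus $w_i\sigma$. Let $P_l(x,y)$ be the least price of a chain from $x$ to $y$ with between 1 and $2^l$ links. Then
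$$P_{l+1}(x,y)=\min\Big\{P_l(x,y),\ \min_z\big(P_l(x,z)+P_l(z,y)\big)\Big\}.\tag{3}$$

**Proposition 8.** *One can $(1+\varepsilon)$-approximate $P_L(s,t)$ in time polynomial in the input size, $\kappa$, $L$, $1/\varepsilon$ and the bit length of $\sigma$. A chain of price at most $(1+\varepsilon)P_L(s,t)$ with at most $2^L$ links can be listed in such time per link.*

*Proof.* Build the pixels for $\delta=\varepsilon/(2\kappa(L+4)^2)$, and let $\beta=1+\kappa\delta$. Proposition 7 raises the price of each link by a factor of at most $\beta$. Thus every $P_l$ varies by at most this factor on a pixel.

We compute tables $T_l$ indexed by pixels, and write $T_l(x,y)$ for the entry of the pixel containing $(x,y)$. Let $T_0$ be $P_0$ at a sample point, rounded up to a rational within factor $\beta$. For a pixel $\Pi$, let $T_{l+1}(\Pi)$ be the minimum of $T_l(\Pi)$ and all sums $T_l(\Pi')+T_l(\Pi'')$ for which some $x,y,z$ satisfy $(x,y)\in\Pi$, $(x,z)\in\Pi'$, $(z,y)\in\Pi''$. Each triple of pixels is tested in polynomial time. By induction,
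$$T_l\le\beta^2P_l,\qquad P_l\le\beta^{l+1}T_l.\tag{4}$$
For the first inequality, use the optimal choice in (3). For the second, apply (3) to points realizing the table entry, and then move within $\Pi$ at the loss of one factor $\beta$. Thus $\beta^{L+1}T_L(s,t)$ is the required approximation.

To list a chain for $(x,y)$ at stage $l+1$, make the best choice in (3) with $T_l$ in place of $P_l$, and recurse. By (4), the true value of that choice is at most $\beta^{l+3}P_{l+1}(x,y)$. At stage 0, output a link within factor $\beta$ of the best one.

To keep the algebraic numbers small, fix a rational grid with boxes of diameter at most $\delta\sigma$. Before recursing, replace the chosen $z$ by a sample point of the intersection of its stratum and its box. The size of this point is polynomial and does not depend on $x,y$. The replacement costs another factor $\beta$. The total loss is at most $\beta^{(L+4)^2}\le1+\varepsilon$. ∎

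With Lemma 3, this already approximates OPT. To output a whole path we need fewer links. We will remove a subchain whose ends are equivalent, and let a cheaper link make up the displacement.

**Lemma 9.** *Let $g_i(v)=w_i|v|$, and let $N$ be the number of pixels for $\delta=\varepsilon/(8n^2)$. A chain with at most $2^n$ links can be replaced by one with the same ends and at most $4N$ links, raising the price by a factor of at most $1+\varepsilon$.*

*Proof.* Call points $x,y$ *equivalent* if $(x,x)$ and $(y,y)$ share a pixel. Consider a chain of price $P$ with $m>4N$ links. Let $\omega_j$ be the weight of link $j$, which ends at $p_j$. Let link $c$ have least weight. After reversing the chain if needed, at least $(m-1)/2$ links follow it.

Starting with $a=c$, take the last index $b$ with $p_b$ equivalent to $p_a$, and repeat from $a=b+1$. This gives at most $N$ intervals $[a,b]$. Call those with $a<b$ *loops*. The loops contain at least $(m-1)/2-(N-1)\ge m/4$ links.

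For a loop $[a,b]$, let $\omega^*$ be the least weight of links $a+1,\dots,b$. Let $e\le a$ be the last index with $\omega_e\le\omega^*$; it exists because $c$ qualifies. Call links $e+1,\dots,a$ the *approach* of the loop, and let $P'$ be their price. They are all heavier than $\omega^*$.

*Removing a loop.* Apply Proposition 7 to the sequence $p_a,p_e,p_{e+1},\dots,p_a$ and the pair $(p_b,p_b)$. We obtain $q_e,\dots,q_a=p_b$, and hence the chain
$$p_0,\dots,p_{e-1},q_e,\dots,q_a,p_{b+1},\dots,p_m.$$
The price of the approach grows by at most $\delta P'$. The price of link $e$ grows by at most
$$\omega_e|q_e-p_e|\le\omega_e|p_b-p_a|+\delta P'.$$
The first term on the right is at most the price of the removed links. So the total increase is at most $2\delta P'$.

*Choosing the loop.* If a link lies in the approaches of two loops, the earlier loop lies within the approach of the later one, and so has strictly larger $\omega^*$. Hence a link lies in at most $n$ approaches, and $\sum P'\le nP$. By averaging, some loop has $P'\le4n\theta P$, where $\theta=(b-a)/m$.

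Removing this loop multiplies $P$ by at most $1+8\delta n\theta$ and multiplies $m$ by $1-\theta$. Thus $P\,m^{8\delta n}$ does not increase. Repeat until $m\le4N$. The price grows overall by a factor of at most $(2^n)^{8\delta n}=2^\varepsilon\le1+\varepsilon$. ∎

**Theorem 10.** *Semialgebraic Weighted Path has an FPTAS in every fixed dimension. The output path consists of polynomially many semialgebraic arcs.*

*Proof.* Construct the regions of Section 3.1, and set $\sigma=\varepsilon\|s-t\|_\infty/(2^n\max_iw_i)$. Since $\mathrm{OPT}\ge|s-t|$, Lemma 3 gives $P_n(s,t)\le(1+3\varepsilon)\mathrm{OPT}$. By Lemma 9, $P_L(s,t)\le(1+\varepsilon)P_n(s,t)$ for $L=\lceil\log_2 4N\rceil$. Proposition 8 lists a nearly optimal chain with at most $8N$ links. Lemma 3 turns it into a path of cost $(1+O(\varepsilon))\mathrm{OPT}$. Finally, rescale $\varepsilon$. ∎

## 4 On high-quality paths and anisotropic regions

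Both problems use the local structure of polyhedra. By Cramer's rule there is a number $\Lambda\ge1$ of polynomial bit length with the following property.

> (∗) Suppose some of the hyperplanes defining the input polytopes all pass within distance $r$ of a point $x$. If $r\le1/\Lambda$, or if they have a common point, then they have a common point within distance $\Lambda r$ of $x$.

Suppose the hyperplanes within distance $r$ of $x$ meet in a nonempty flat $E$. Discard the polytopes missing the ball of radius $r$ about $x$, and drop all constraints whose hyperplanes miss that ball. We call the resulting polyhedra a *fan* with *spine* $E$. Inside the ball they agree with the input. Each contains $E$ and is invariant under translations along $E$ and dilations about points of $E$.

**Theorem 11.** *High-Quality Path has an FPTAS in $\mathbb R^3$, and in every fixed dimension.*

*Proof.* The cost is scale invariant, so assume that $s$, $t$ and the obstacles lie in the unit ball. Suppose a path exists. Then an optimal path $\pi$ exists, namely a quasihyperbolic geodesic [10]. We confine it to a compact set on which Theorem 10 applies.

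*The cost is bounded.* The free space is a union of faces of the arrangement of the input hyperplanes. Joining rational sample points of incident faces gives a free $s$-$t$ path with polynomially many segments and polynomial bit length. Its clearance is at least $2^{-\mathrm{poly}}$. Hence $\mathrm{OPT}\le U$ for a computable $U=2^{\mathrm{poly}}$.

*The path stays near the origin.* Put $R=3e^{2\pi}$. Since $\operatorname{clr}(x)\le|x|+1$, an excursion from the sphere of radius 2 out to radius $R$ costs more than $2\pi$. An arc on that sphere would replace it at cost at most $2\pi$.

*The path stays away from the obstacles.* Put $B=8\Lambda(U+1)$. Suppose a point $x$ of the path has
$$\operatorname{clr}(x)\le c_0:=B^{-d}\min\{1/\Lambda,\operatorname{clr}(s),\operatorname{clr}(t)\}.$$
For $j=0,\dots,d$, let $r_j=B^j\operatorname{clr}(x)$, and let $E_j$ be the intersection of the hyperplanes within distance $r_j$ of $x$. These flats are nested, proper, and nonempty by (∗). So $E_j=E_{j+1}=:E$ for some $j$.

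Within distance $r_{j+1}$ of $x$, the obstacles agree with a nonempty fan with spine $E$. Within distance $r_{j+1}/4$, the clearance therefore equals the distance to this fan. In particular it is at most the distance $h$ to $E$.

Put $r=2\Lambda r_j$, so that $h(x)\le r/2$. Consider the maximal subpath around $x$ on which $h<r$. While it remains in the smaller ball, its weight is at least $1/r$. It thus stays within distance $Ur$ of $x$, and $(U+1)r=r_{j+1}/4$. Its clearance is too small for it to reach $s$ or $t$, so $h=r$ at both ends.

Push each point of the subpath orthogonally away from $E$ to distance $r$. The points stay in the smaller ball, and their clearance is multiplied by $r/h$. Of the three orthogonal components of the velocity, the one along $E$ is unchanged, the angular one is multiplied by $r/h$, and the radial one vanishes. Since $h$ was not constant, the cost strictly decreases, a contradiction.

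So the optimal path lies in $\{x:|x|\le R,\ \operatorname{clr}(x)\ge c_0\}$. Round $R$ up and $c_0$ down to rationals. On this set $1/\operatorname{clr}$ is continuous, has a semialgebraic description of polynomial size, and varies by a factor $2^{\mathrm{poly}}$. Rescale and apply Theorem 10. ∎

For anisotropic regions Lemma 9 fails. Split the prism $|x|+|y|\le\theta$, $0\le z\le1$ into its four quadrants. Give quadrant $i$ the gauge $|v|-a_i\cdot v/2$, where $a_i$ is the horizontal unit vector running counterclockwise along its outer face. Here $\kappa=3$. A helix on the outer faces climbs the prism at cost $\sqrt3/2+O(\theta)$, whereas a path with $m$ links costs at least $1-m\theta$. Good paths thus need $\Omega(1/\theta)$ links. Appendix B shows that exponentially many always suffice:

**Lemma 12.** *In Anisotropic Path, let $W=\kappa\max_iw_i$ and $U\ge1$. A chain of cost at most $U$ can be replaced by one with the same ends and $U(\Lambda W/\varepsilon)^{O(1)}$ links, raising the cost by a factor $1+O(\varepsilon)$.*

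**Theorem 13.** *In every fixed dimension, the optimum of Anisotropic Path can be $(1+\varepsilon)$-approximated in time polynomial in the input size, $\kappa$ and $1/\varepsilon$. A corresponding path can be listed in such time per link.*

*Proof.* The $n$ regions are convex, so chains are exactly polygonal paths. If a chain exists, one uses each region at most once, so $\mathrm{OPT}\le nW\sqrt d$. By Lemma 12, a chain of cost $(1+O(\varepsilon))\mathrm{OPT}$ has at most $2^L$ links for a polynomially bounded $L$. Apply Proposition 8 with $\sigma=\varepsilon\|s-t\|_\infty/(2^LW)$. ∎

## 5 Conclusion

We showed that level sets in geometric progression can discretize the optimal path cost itself. This gave approximation schemes for semialgebraic weights, high-quality paths and anisotropic regions in every fixed dimension. We end with remarks on their scope.

**Semialgebraic weights.** The exponent of the running time grows very fast with $d$, and the algorithm is not meant to be practical. As a by-product, Theorem 10 supplies the algorithm for WRP with curved boundaries that is discussed in [4].

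**High-quality paths.** If a positive minimum clearance is prescribed in binary, Theorem 10 applies directly to semialgebraic obstacles in a box. We removed the need for such a bound only for polyhedral obstacles.

**Anisotropic regions.** Proposition 8 allows curved regions, but our proof of Lemma 12 does not. Extending that lemma to curved regions remains open.

## A Straight pieces

*Proof of Lemma 2.* We show by induction on $d$ that any bounded semialgebraic set $A$ is a union of polynomially many $\eta$-straight sets, not necessarily closed. For $d=1$, take points and intervals.

Let $\xi$ be a sufficiently small constant multiple of $\eta$. Call a set *flat*, with unit normal $\nu$, if the velocity $v$ of every $C^1$ curve in it satisfies $|\nu\cdot v|\le\xi|v|$. A semialgebraic set of dimension less than $d$ splits into polynomially many flat sets. To see this, take a CAD and classify each point by a vector, from a fine rational net on the sphere, that is nearly orthogonal to the tangent space of its cell.

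*Step 1: few normals per piece.* Up to a set of dimension less than $d$, we split $A$ into polynomially many open sets. The boundary of each is covered by at most $2d$ flat sets and a set of dimension less than $d-1$.

This is clear for $d=1$. In general, take an open cell of a CAD of $A$. Partition its base according to the net normals of its top and bottom, and apply this step recursively to each part of the base. Over each resulting open set, the top and bottom are flat. So are the cylinders over the at most $2(d-1)$ flat sets supplied by the recursion.

*Step 2: bands.* Let $G$ be an open set from Step 1. Some unit vector has inner product of absolute value $\Omega(1)$ with each of its at most $2d$ normals, because $2d$ thin equatorial strips cannot cover the sphere. Make such a vector vertical, using one of a fixed finite set of rational rotations.

Take a CAD compatible with $G$ and with the sets covering its boundary. Over each open base cell $B$, merge vertically adjacent cells of $G$ into maximal *bands* $f<x_d<g$. The graphs of $f$ and $g$ are $(d-1)$-dimensional cells in $\partial G$, so each lies in one of the flat sets.

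What remains of $A$ has dimension less than $d$. Split it into flat sets and rotate each in the same way. Such a set contains no vertical segment, so its CAD consists of graphs over base cells $B$. Regard these as degenerate bands $f=x_d=g$.

In both cases, flatness implies that the derivative of $f$ along a tangent vector $v$ of $B$ is $a\cdot v\pm O(\xi)|v|$, for a fixed vector $a$ of length $O(1)$. The same holds for $g$, with its own vector.

*Step 3: straightness.* By induction, cover $B$ by $\xi$-straight subsets $B'$. Let $p,q$ lie in the band over $B'$. For an open band, replace $f,g$ by $f+\theta(g-f)$ and $g-\theta(g-f)$, with $\theta>0$ so small that $p,q$ remain between them. The derivative estimates persist, and it now suffices to stay in the closed band.

Let $\pi$ be the connecting path in $B'$ between the projections of $p$ and $q$. Put
$$\ell(\tau)=(1-\tau)p_d+\tau q_d,\qquad F=f\circ\pi-\ell,\qquad \bar F=g\circ\pi-\ell.$$
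The derivative of $F$ stays within $O(\xi)|q-p|$ of a constant, and $F\le0$ at both ends. So either $F$ is monotone and hence nonpositive, or $|F'|=O(\xi)|q-p|$. In both cases $\max(F,0)$ is $O(\xi)|q-p|$-Lipschitz. The same holds for $\min(\bar F,0)$.

Lift $\pi$ to height $\ell+\max(F,0)+\min(\bar F,0)$, which is $\ell$ clipped to the band. The lift joins $p$ to $q$ and shows that the band over $B'$ is $O(\xi)$-straight, hence $\eta$-straight.

*Closures.* The construction describes the connecting paths by a formula of polynomial size in $(p,q,\tau)$. If $p,q$ lie in the closure of a piece, select a semialgebraic curve of pairs in the piece tending to $(p,q)$. The corresponding paths converge pointwise, since bounded semialgebraic functions of one variable have one-sided limits. The limit path lies in the closure, satisfies the Lipschitz condition, and is obtained by quantifier elimination. For compact $A$, the closures of the pieces lie in $A$, which completes the proof. ∎

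## B Formalities omitted from Section 4

*Proof of Lemma 12.* All gauges satisfy $|v|\le g_i(v)\le W|v|$. The *rank* of a fan is the codimension of its spine. We first prove, by induction on $k\le d$, that a chain in a fan of rank at most $k$ can be replaced by one with $M_k=(\Lambda W/\varepsilon)^{O(1)}$ links, at a cost factor $1+O(\varepsilon)\le2$. We use two operations.

- **Merging.** An *excursion* is a chain with both ends on the spine $E$. Given consecutive excursions, consider their vectors (displacement, cost) in $\mathbb R^{d+1}$. By Carathéodory's theorem, the sum is a nonnegative combination of at most $d+1$ of them. Dilate those excursions by the coefficients and concatenate them by translations along $E$. The ends and the total cost are preserved.
- **Localizing.** Suppose a subchain of length at most $r/(2W)$ starts at $x$, and the hyperplanes within distance $r$ of $x$ give a fan of a rank $k'$ already treated. Replace the subchain by $M_{k'}$ links in that fan. The replacement has cost, and hence length, at most $r$. It therefore stays in the ball where the fan agrees with the regions.

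In rank 0 every link is an excursion, and merging suffices. Now consider a chain of length $\ell$ in a fan of rank $k\ge1$. Put $K=\lceil W/\varepsilon\rceil$, and let $h(p)$ be the distance from $p$ to $E$.

*Cutting into pieces.* Parametrize the chain by arclength. Give each interior vertex $p$ the open parameter interval of radius $Kh(p)$ around it. Scan these vertices by nondecreasing $h$. Mark a vertex if its interval lies in $[0,\ell]$ and misses the intervals of all vertices marked so far.

The values of $h$ at marked vertices sum to at most $\ell/(2K)$. Every unmarked vertex $p$ is within arclength $2Kh(p)$ of a marked vertex or an end of the chain. Cut the chain into *pieces* at the marked vertices.

*Shortening a piece.* A piece of length zero needs only one link. In a piece of length $\ell'>0$, call an interior vertex *low* if $h<\ell'/(2K^2)$. A low vertex is within arclength $\ell'/K$ of an end of the piece.

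If the first half has low vertices, let $p$ be the last one. Replace the part up to $p$ by two links through the point of $E$ nearest to $p$. This is allowed because every region of the fan contains $E$, and it costs at most $2W\ell'/K\le2\varepsilon\ell'$. Treat the second half symmetrically.

Put $r=\ell'/(4K^2\Lambda)$. The vertices strictly between the replaced parts are not low. Group them into $O(K^2\Lambda W)$ consecutive blocks of arclength at most $r/(2W)$, joined by single links. The first vertex of a block has $h>\Lambda r$. By (∗), the hyperplanes of the fan within distance $r$ of it meet in a flat strictly larger than $E$. So we can localize each block to a fan of smaller rank. The piece then has $O(K^2\Lambda W M_{k-1})$ links.

*Reducing the number of pieces.* At each marked vertex insert a detour to the nearest point of $E$ and back. The detours cost at most $2W\cdot\ell/(2K)\le\varepsilon\ell$ in total. All pieces except the first and last become excursions, and we merge them. This gives $M_k=O(K^2\Lambda W M_{k-1})$. Since length is at most cost, all increases amount to a factor $1+O(\varepsilon)$. The induction is complete.

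Finally, a chain of cost at most $U$ in the input has length at most $U$. Group its vertices into $O(U\Lambda W)$ blocks of arclength at most $1/(2\Lambda W)$. By (∗), each block can be localized with $r=1/\Lambda$. This leaves $O(U\Lambda WM_d)$ links. ∎
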